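\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\NB}{\mathrm{NB}}

\begin{document}

\title{Fractionally coloring graphs without odd dominating models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
    Kawarabayashi, Wood, and Yip proved that graphs with no odd dominating $K_t$-model, and more generally graphs with no strongly odd dominating $K_t$-model, are $O(2^t)$-colorable.
    They asked whether there is a polynomial bound.
    We settle the fractional version of both questions by showing that these graphs have fractional chromatic number at most $60t^2$.
    For the chromatic number itself, we obtain the bound $O(2^{\log^* n}\, t(t + \log \Delta))$ for graphs with $n$ vertices and maximum degree $\Delta$.
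    Whether it is bounded by a polynomial in $t$ alone remains open.

    The exponential bound comes from passing to one level of a leveling for each branch set.
    We instead grow the branch sets inside a random vertex set.
    For a constant fraction of the vertices, each branch set then costs only $O(t)$ edges per vertex in expectation, and these costs add up rather than multiply.
\end{abstract}

\section{Introduction}

A \emph{$K_t$-model} in a graph $G$ is a sequence $(T_1,\dots,T_t)$ of pairwise vertex-disjoint subtrees of $G$, every two of which are joined by an edge.
Hadwiger's conjecture that graphs with no $K_t$-model are $(t-1)$-colorable was recently disproved, but such graphs are now known to be $O(t)$-colorable, see~\cite[Sec.~1.1]{KWY} for references.
It is natural to ask which stronger kinds of models are forced by a comparable chromatic number.
Following Illingworth and Wood~\cite{IW}, a $K_t$-model is \emph{dominating} if for all $i<j$, every vertex of $T_j$ has a neighbor in $T_i$.
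They proved an exponential bound on the chromatic number of graphs with no dominating $K_t$-model.
Gir\~ao, Norin, Tamitegama, and Tan~\cite{GNTT} improved this to $O(t \log^2 t)$ by bounding the degeneracy of these graphs.

Kawarabayashi, Wood, and Yip~\cite{KWY} combined domination with the parity condition that defines odd minors.
Suppose that the vertices of a dominating $K_t$-model are colored red and blue such that every edge of every $T_i$ is bichromatic.
The model is \emph{odd} if for all $i<j$, some edge between $T_i$ and $T_j$ is monochromatic.
It is \emph{strongly odd} if for all $i<j$, every vertex of $T_j$ has a neighbor of its own color in $T_i$.
They showed that graphs with no odd dominating $K_t$-model, and even graphs with no strongly odd dominating $K_t$-model, are $O(2^t)$-colorable~\cite[Props.~22 and~26]{KWY}.
In both cases, they asked whether there is a polynomial bound~\cite[Sec.~7]{KWY}.
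Since bipartite graphs have no odd dominating $K_3$-model, such a bound cannot come from degeneracy.

A linear bound is known for the \emph{Hall ratio}, the maximum of $|V(H)|/\alpha(H)$ over all non-empty subgraphs $H$.
Extending a theorem of Duchet and Meyniel~\cite{DM}, it is shown in~\cite{KWY} that graphs with no strongly odd dominating $K_t$-model have Hall ratio at most $3t$.
Between the Hall ratio and the chromatic number lies the \emph{fractional chromatic number} $\chi_f(G)$, which is the least $k$ such that some random stable set of $G$ contains each vertex with probability at least $1/k$.
It is not bounded by any function of the Hall ratio~\cite{DOW}.
For ordinary minors and odd minors, the step from the Hall ratio to the fractional chromatic number was made by Reed and Seymour~\cite{RS} and by Kawarabayashi and Reed~\cite{KR}, respectively.
For odd dominating models, we know of no previous bound on $\chi_f$ in terms of $t$ that is better than the exponential bound on $\chi$.
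We prove the following.

\begin{theorem}\label{thm:main}
    Every graph with no strongly odd dominating $K_t$-model has fractional chromatic number at most $60t^2$.
\end{theorem}

Since strongly odd dominating models are odd, Theorem~\ref{thm:main} answers the fractional version of both questions of~\cite{KWY}.
Its proof shows that, in a sense, bipartite graphs are the only obstacle to a degeneracy argument.
We find a random induced subgraph that contains each vertex with constant probability and is the union of a bipartite graph and an oriented graph in which each vertex has expected out-degree $O(t^2)$.

We do not settle the questions of~\cite{KWY} for the chromatic number itself.
Their bound on the Hall ratio implies that $O(t \log n)$ colors suffice for graphs on $n$ vertices.
Our decomposition almost removes the dependence on $n$, at the price of a dependence on the maximum degree.

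\begin{theorem}\label{thm:degree}
    Let $G$ be a graph with $n$ vertices, maximum degree $\Delta \ge 2$, and no strongly odd dominating $K_t$-model. Then $\chi(G) = O\bigl(2^{\log^* n}\, t(t + \log \Delta)\bigr)$.
\end{theorem}

In Section~\ref{sec:basics}, we state the decomposition and deduce Theorem~\ref{thm:main} from it.
The decomposition is constructed in Sections~\ref{sec:decomposition} and~\ref{sec:round}.
Theorem~\ref{thm:degree} is proved in Section~\ref{sec:degree}.

\section{Covering trees and almost bipartite subgraphs}
\label{sec:basics}

All graphs are finite and simple.
A \emph{colored tree} in a graph $G$ is a subtree $T$ of $G$, not necessarily induced, whose vertices are colored red and blue such that every edge of $T$ is bichromatic.
We say that $T$ \emph{covers} a set $X \subseteq V(G) \setminus V(T)$ if every vertex in $X$ has both a red and a blue neighbor in $T$.
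The absence of a model enters our proofs only through the following observation.

\begin{proposition}\label{prop:chain}
    Let $V(G) = X_0 \supseteq X_1 \supseteq \dots \supseteq X_{t-1} \neq \emptyset$, and suppose that for each $i \in [t-1] = \{1,\dots,t-1\}$, the set $X_i$ is covered by a colored tree $T_i$ in $G[X_{i-1}]$.
    Then $G$ has a strongly odd dominating $K_t$-model.
\end{proposition}

\begin{proof}
    Let $T_t$ consist of a single vertex of $X_{t-1}$, colored red.
    For $i<j$, we have $V(T_j) \subseteq X_{j-1} \subseteq X_i$.
    Hence $T_j$ is disjoint from $T_i$, and each of its vertices has neighbors of both colors in $T_i$.
\end{proof}

We call a vertex set \emph{scattered} if its vertices have pairwise distance at least $3$.
Note that a scattered set is stable, that no two of its vertices have a common neighbor, and that its intersection with a subgraph is scattered in that subgraph.
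Let $\NB(k,p)$ denote the number of failures before the $k$-th success in a sequence of independent trials with success probability $p$.
Its expectation is $k(1-p)/p$, and the sum of independent copies of $\NB(k,p)$ and $\NB(k',p)$ is distributed as $\NB(k+k',p)$.
For random variables $Z$ and $Z'$, we write $Z \preceq Z'$ if $\Pr[Z \ge z] \le \Pr[Z' \ge z]$ for all $z$.

The decomposition is the following.

\begin{theorem}\label{thm:decomposition}
    Let $t \ge 2$ and $0<p<\frac12$, and let $G$ be a graph with no strongly odd dominating $K_t$-model.
    Then there is a random triple consisting of a set $W \subseteq V(G)$, a map $\varphi \colon V(G) \setminus W \to \{\red,\blue\}$, and an orientation of the edges of $G-W$ that are monochromatic under $\varphi$, such that
    \begin{itemize}
        \item[a)] the vertices of $G$ lie outside $W$ independently, each with probability $(1-2p)^{t-1}$, and
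        \item[b)] for every fixed scattered set $U$, conditioned on $U \cap W = \emptyset$, the out-degrees satisfy
        \[
            \sum_{u \in U} d^+(u) \preceq \NB\bigl(2(t-1)|U|,\,p\bigr).
        \]
    \end{itemize}
\end{theorem}

We first deduce the bound on the fractional chromatic number.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $G$ be a graph with no strongly odd dominating $K_t$-model.
    We may assume that $t \ge 2$, as otherwise $G$ has no vertices.
    Apply Theorem~\ref{thm:decomposition} with $p = \frac{1}{2t}$.
    Independently, choose $a \in \{\red,\blue\}$ uniformly at random and mark each vertex with probability $q = \frac{1}{4t^2}$.
    Let $I$ be the set of marked vertices $v \notin W$ that satisfy $\varphi(v) = a$ and have no marked out-neighbor.
    An edge with both ends in $I$ would be monochromatic and hence oriented, and its tail would have a marked out-neighbor.
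    Thus $I$ is stable.

    Let $v \in V(G)$.
    By a), we have $\Pr[v \notin W] = (1-\frac1t)^{t-1} \ge \frac1e$.
    By b) with $U = \{v\}$, we have
    \[
        \mathbb{E}\bigl[d^+(v) \mid v \notin W\bigr] \le 2(t-1)(2t-1) \le 4t^2-1.
    \]
    Since $z \mapsto (1-q)^z$ is convex and decreasing, Jensen's inequality yields
    \[
        \Pr[v \in I] = \Pr[v \notin W] \cdot \frac q2 \cdot \mathbb{E}\Bigl[(1-q)^{d^+(v)} \Bigm| v \notin W\Bigr]
        \ge \frac{q}{2e}\,(1-q)^{4t^2-1} \ge \frac{1}{8e^2t^2} \ge \frac{1}{60t^2}. \qedhere
    \]
\end{proof}

Let us compare this with the leveling argument of Wagner~\cite{Wagner}, which is adapted in~\cite{KWY}.
In a connected graph, each level of a breadth-first search other than the root is dominated by the connected set formed by the earlier levels, and some level carries half of the chromatic number.
The edges between consecutive levels may be dense, so the argument separates them by doubling the number of colors, once for each branch set.
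We also split the graph into dominated parts once for each branch set.
However, the edges that we discard in each step are either sparse or properly colored by the single map $\varphi$, and so the edges discarded in all steps can be handled together.

\section{Constructing the decomposition}
\label{sec:decomposition}

A \emph{$p$-labeling} of a vertex set is a random map $c$ that independently labels each vertex red with probability $p$, blue with probability $p$, and \emph{blank} with probability $1-2p$.
An \emph{arc} of a graph is an ordered pair $(v,y)$ of adjacent vertices, with \emph{tail} $v$ and \emph{head} $y$.
The decomposition is built in $t-1$ rounds, each of which is an application of the following lemma.

\begin{lemma}\label{lemma:round}
    Let $0<p<\frac12$, let $H$ be a graph, let $c$ be a $p$-labeling of $V(H)$, and let $Y$ be the set of blank vertices.
    Then there are a set $F \subseteq Y$, a map $\varphi \colon F \to \{\red,\blue\}$, a partition $\mathcal{P}$ of $Y \setminus F$ into non-empty parts, and a set $A$ of arcs of $H[Y]$, all determined by $H$ and $c$, such that
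    \begin{itemize}
        \item[i)] every part of $\mathcal{P}$ is covered by a colored tree in $H$,
        \item[ii)] for every edge $vy$ of $H[Y]$ with $(v,y),(y,v) \notin A$, either $v$ and $y$ lie in the same part of $\mathcal{P}$, or $v,y \in F$ and $\varphi(v) \ne \varphi(y)$, and
        \item[iii)] for every fixed scattered set $U$ of $H$, conditioned on $U \subseteq Y$, the number $Z$ of arcs in $A$ with tail in $U$ satisfies $Z \preceq \NB(2|U|,p)$.
    \end{itemize}
\end{lemma}

We postpone its proof to the next section and first show how the rounds fit together.

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
    Let $c_1,\dots,c_{t-1}$ be independent $p$-labelings of $V(G)$, and let $W$ be the set of vertices that are red or blue in at least one of them.
    Then a) holds.

    Set $\mathcal{P}_0 = \{V(G)\}$.
    For $i = 1,\dots,t$, let $H_i$ be the union of the vertex-disjoint graphs $G[X]$ with $X \in \mathcal{P}_{i-1}$.
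    If $i \le t-1$, apply Lemma~\ref{lemma:round} to $H_i$ and the restriction of $c_i$ to $V(H_i)$, and call the result $F_i$, $\varphi_i$, $\mathcal{P}_i$, $A_i$.
    Note that $H_1 = G$ and that $H_i$ is determined by $c_1,\dots,c_{i-1}$.

    Let $i \in [t-1]$ and $X \in \mathcal{P}_i$.
    By i), some colored tree $T$ covers $X$ in $H_i$.
    Since $H_i[V(T) \cup X]$ is connected, $V(T) \cup X$ is contained in a single part of $\mathcal{P}_{i-1}$.
    Hence a part of $\mathcal{P}_{t-1}$ would give rise to a chain of sets as in Proposition~\ref{prop:chain}.
    We conclude that $H_t$ has no vertices.

    A vertex of $H_i$ outside $W$ is blank in $c_i$, so it belongs either to $F_i$ or to $H_{i+1}$.
    Thus every vertex $v \notin W$ lies in exactly one of $F_1,\dots,F_{t-1}$, and we set $\varphi(v) = \varphi_i(v)$ if $v \in F_i$.
    Let $vy$ be an edge of $G-W$ with $\varphi(v) = \varphi(y)$, and let $i \le t-1$ be the largest index such that $vy$ is an edge of $H_i$.
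    Then $v$ and $y$ do not lie in the same part of $\mathcal{P}_i$, so by ii), the set $A_i$ contains $(v,y)$ or $(y,v)$.
    We orient $vy$ according to such an arc.

    It remains to verify b).
    Let $U$ be scattered in $G$, and let $Z_i$ be the number of arcs in $A_i$ with tail in $U$.
    We condition on $U \cap W = \emptyset$, that is, on the event that all vertices of $U$ are blank in every $c_i$.
    The labelings $c_1,\dots,c_{t-1}$ remain independent under this condition, and we have $\sum_{u \in U} d^+(u) \le Z_1 + \dots + Z_{t-1}$.
    Given any outcome of $c_1,\dots,c_{i-1}$, we may apply iii) to the set $U \cap V(H_i)$, which is scattered in $H_i$, and obtain $Z_i \preceq \NB(2|U|,p)$.
    Since $Z_1,\dots,Z_{i-1}$ are determined by $c_1,\dots,c_{i-1}$, it follows by induction on $i$ that $Z_1 + \dots + Z_i \preceq \NB(2i|U|,p)$.
    The case $i = t-1$ is b).
\end{proof}

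\section{Constructing the parts in a single round}
\label{sec:round}

The trees in Lemma~\ref{lemma:round} will be grown one after another along bichromatic edges, and the label of a vertex will be inspected only when it is needed.
Whenever a tree reaches a neighbor of a vertex $v$, this neighbor joins the tree with probability at least $p$.
Hence the trees are unlikely to reach many neighbors of $v$ before one of them becomes adjacent to $v$.
Counting the discarded edges as the failures before a bounded number of successes is an idea that also underlies the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT}.

For $a \in \{\red,\blue\}$, we denote the other color by $\bar a$.

\begin{proof}[Proof of Lemma~\ref{lemma:round}]
Fix a linear order of $V(H)$ that does not depend on $c$.

\textbf{Defining the parts and the arcs: }
Consider the graph on $V(H) \setminus Y$ formed by the edges of $H$ that join a red and a blue vertex.
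Let $B_1,\dots,B_m$ be the vertex sets of its components, ordered according to their first vertices.
For $v \in Y$, let $h(v)$ be the least $j$ such that $v$ has a neighbor in $B_j$, and let $\sigma(v) \subseteq \{\red,\blue\}$ be the set of colors of the neighbors of $v$ in $B_{h(v)}$.
If all neighbors of $v$ are blank, we set $h(v) = \infty$ and $\sigma(v) = \emptyset$.

Let $F = \{v \in Y : |\sigma(v)| \le 1\}$.
For $v \in F$, let $\varphi(v)$ be the color in $\sigma(v)$, or red if $\sigma(v)$ is empty.
Let $\mathcal{P}$ consist of the non-empty sets among
\[
    X_j = \{v \in Y \setminus F : h(v) = j\}, \qquad j \in [m].
\]
A spanning tree of the $j$-th component, colored by $c$, is a colored tree that covers $X_j$.
This proves i).

For adjacent vertices $v,y \in Y$, we put $(v,y)$ in $A$ if
\begin{itemize}
    \item[(A1)] $h(v) = \infty$, or
    \item[(A2)] there is a color $a \in \sigma(y)$ such that $v$ has no neighbor of color $\bar a$ in $B_1 \cup \dots \cup B_{h(y)}$.
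\end{itemize}
To prove ii), suppose that $(v,y),(y,v) \notin A$.
By (A1), both $h(v)$ and $h(y)$ are finite, so $\sigma(v)$ and $\sigma(y)$ are non-empty.
Since (A2) fails for $(v,y)$, the vertex $v$ has a neighbor in $B_1 \cup \dots \cup B_{h(y)}$, and thus $h(v) \le h(y)$.
By symmetry, $h(v) = h(y)$.
As neither vertex has a neighbor in an earlier component, the failure of (A2) in both directions now implies that $\sigma(v) = \{\bar a : a \in \sigma(y)\}$.
If these sets have size $2$, then $v$ and $y$ lie in the same part of $\mathcal{P}$.
Otherwise, $v,y \in F$ and $\varphi(v) \ne \varphi(y)$.

\textbf{Revealing the labeling: }
A \emph{query} $(y,a)$, where $y \in V(H)$ and $a \in \{\red,\blue\}$, asks whether $c(y) = a$.
If so, the query \emph{succeeds} and $y$ is \emph{found} from then on.
Otherwise, it \emph{fails}.
We never repeat a query, and we never query a vertex that has been found.

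We go through the vertices $x$ of $H$ in the fixed order and, subject to these two rules, make the queries $(x,\red)$ and $(x,\blue)$.
If one of them succeeds, we perform the following \emph{exploration} before moving on to the next vertex.
As long as some found vertex $z$ has a neighbor $y$ that has not been found and for which the query $(y,\overline{c(z)})$ has not been made, we make this query.
Ties are broken by the fixed order.

We claim that at the end of the $j$-th exploration, the set of found vertices is $B_1 \cup \dots \cup B_j$.
Suppose that this holds for $j-1$, and let $x$ be the vertex that starts the $j$-th exploration.
Every vertex before $x$ is blank or has been found, so $x$ is the first non-blank vertex outside $B_1 \cup \dots \cup B_{j-1}$.
Hence $x$ is the first vertex of $B_j$.
The exploration finds only vertices that are joined to a found vertex by a red-blue edge, and it does not stop while such a vertex remains.
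This proves the claim.

We will use two further properties, which are immediate from the description of the process.
\begin{itemize}
    \item[(Q1)] For every blank vertex $y$, both $(y,\red)$ and $(y,\blue)$ are eventually queried.
    \item[(Q2)] If a blank vertex $y$ has a neighbor of color $a$ in $B_j$, then $(y,\bar a)$ is queried by the end of the $j$-th exploration.
\end{itemize}

\textbf{Counting the arcs: }
Let $U$ be scattered in $H$, and condition on $U \subseteq Y$.
Every vertex of $H$ has at most one neighbor in $U$.
We call a query $(y,a)$ \emph{relevant} if $y$ has a neighbor $u \in U$ and, at the time of the query, no neighbor of $u$ of color $a$ has been found.
Whether a query is relevant is determined by the answers to the earlier queries.
For each $u \in U$ and each color $a$, once a relevant query $(y,a)$ with $y$ adjacent to $u$ succeeds, no later query of this form is relevant.
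In particular, no relevant query is made after $2|U|$ relevant queries have succeeded.

We claim that for every arc $(u,y) \in A$ with $u \in U$, some relevant query about $y$ fails.
Since $y$ is blank, every query about $y$ fails, and it suffices to exhibit a relevant one.
If (A1) holds, then no neighbor of $u$ is ever found, so the query $(y,\red)$ given by (Q1) is relevant.
If (A2) holds with the color $a$, then by (Q2), the query $(y,\bar a)$ is made at a time when all found vertices lie in $B_1 \cup \dots \cup B_{h(y)}$.
None of these is a neighbor of $u$ of color $\bar a$, so this query is relevant.
Since distinct arcs with tail in $U$ have distinct heads, we conclude that $Z$ is at most the number of relevant queries that fail.

Finally, suppose that a relevant query $(y,a)$ is about to be made, and condition also on all earlier answers.
The event on which we condition is an intersection of events that each concern the label of a single vertex.
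As $U$ is stable, we have $y \notin U$.
As $y$ has not been found and $(y,a)$ has not been queried before, the only possible restriction on $c(y)$ is that $c(y) \ne \bar a$.
The query therefore succeeds with probability $p$ or $p/(1-p)$, which is at least $p$.
Hence we can couple the relevant queries with a sequence of independent trials with success probability $p$ such that the $k$-th relevant query, if it is made, succeeds whenever the $k$-th trial does.
Under this coupling, every relevant query that fails corresponds to a trial that fails before the $2|U|$-th successful trial.
This proves iii).
\end{proof}

\section{Constructing proper colorings}
\label{sec:degree}

To obtain a proper coloring from Theorem~\ref{thm:decomposition}, we have to deal with the set $W$ and with the vertices of large out-degree.
Deleting $W$ costs a factor of $2$ in the chromatic number.
The vertices of large out-degree form small components, by the counting argument that Beck~\cite{Beck} and Alon~\cite{Alon} used in their algorithmic versions of the local lemma.
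For $t,\Delta \ge 2$, let
\[
    K = \bigl\lceil 32t(t + 9 \ln \Delta) \bigr\rceil.
\]

\begin{lemma}\label{lemma:shatter}
    Let $t,\Delta \ge 2$ and $k \ge 1$ be integers, and let $G$ be a graph with at most $\Delta^3 2^k$ vertices, maximum degree at most $\Delta$, and no strongly odd dominating $K_t$-model.
    Then $G$ has a possibly empty induced subgraph $G'$ with at most $\Delta^3(k-1)$ vertices such that $\chi(G) \le 2\chi(G') + 8K$.
\end{lemma}

\begin{proof}
    Apply Theorem~\ref{thm:decomposition} with $p = \frac{1}{4t}$.
    By a), the vertices lie in $W$ independently with probability at most $2p(t-1) \le \frac12$, so we may couple $W$ with a uniformly random subset $W'$ of $V(G)$ such that $W \subseteq W'$.
    The set $W'$ and its complement have the same distribution, and $\chi(G[W']) + \chi(G-W') \ge \chi(G)$.
    Hence, with probability at least $\frac12$,
    \begin{equation}\label{eq:half}
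        \chi(G) \le 2\chi(G-W).
    \end{equation}

    Let $B$ be the set of vertices $v \notin W$ with $d^+(v) \ge K$, and let $U$ be a fixed scattered set of size $k$.
    If $\NB(2(t-1)k,p) \ge Kk$, then fewer than $2(t-1)k \le pKk/2$ of the first $Kk$ trials succeed.
    Thus b) and the Chernoff bound yield
    \[
        \Pr[U \subseteq B] \le e^{-pKk/8} \le \bigl(e\Delta^9\bigr)^{-k}.
    \]
    Let $G^3$ be the graph on $V(G)$ in which two vertices are adjacent if their $G$-distance is at most $3$, and note that it has maximum degree at most $\Delta^3$.
    We call a scattered set of $G$ \emph{linked} if it is connected in $G^3$.
    In a graph of maximum degree at most $D$, every vertex lies in at most $(eD)^{k-1}$ connected sets of size $k$, see~\cite{BCKL}.
    Hence the probability that $B$ contains a linked set of size $k$ is at most
    \[
        \Delta^3 2^k \cdot \bigl(e\Delta^3\bigr)^k \cdot \bigl(e\Delta^9\bigr)^{-k} \le \Delta^{3-5k} \le \tfrac14.
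    \]
    We may therefore fix an outcome in which~\eqref{eq:half} holds and $B$ contains no linked set of size $k$.
    Since every larger linked set contains one of size $k$, all linked subsets of $B$ have size at most $k-1$.

    Let $C$ be the vertex set of a component of $G[B]$, and let $U$ be a maximal linked subset of $C$.
    If some vertex of $C$ had $G$-distance at least $3$ from $U$, then, as $G[C]$ is connected, some vertex of $C$ would have $G$-distance exactly $3$ from $U$ and could be added to $U$.
    Thus $|C| \le (\Delta^2+1)|U| \le \Delta^3(k-1)$.
    Let $G'$ be a component of $G[B]$ with maximum chromatic number, or the empty graph if $B = \emptyset$.

    Each of the two color classes of $\varphi$ induces a subgraph of $G-W-B$ that has an orientation with out-degrees less than $K$.
    Such a graph is $(2K-2)$-degenerate and hence $2K$-colorable.
    We obtain $\chi(G-W) \le \chi(G') + 4K$, and the lemma follows from~\eqref{eq:half}.
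\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
    Let $\tau_0 = 1$ and $\tau_j = 2^{\tau_{j-1}}$ for $j \ge 1$, so that $\log^* n$ is the least $j$ with $n \le \tau_j$.
    We show by induction on $j \ge 1$ that every induced subgraph $H$ of $G$ with at most $\Delta^3\tau_j$ vertices satisfies $\chi(H) \le 8K(2^j-1)$.
    Apply Lemma~\ref{lemma:shatter} to $H$ with $k = \tau_{j-1}$, and let $H'$ be the resulting subgraph.
    If $j = 1$, then $H'$ is empty and $\chi(H) \le 8K$.
    If $j \ge 2$, then $H'$ has at most $\Delta^3\tau_{j-1}$ vertices, and so
    \[
        \chi(H) \le 2 \cdot 8K(2^{j-1}-1) + 8K = 8K(2^j-1).
    \]
    Taking $H = G$ and $j = \log^* n$, we conclude that $\chi(G) \le 8K \cdot 2^{\log^* n}$.
\end{proof}

\end{document}
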